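\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\usepackage{geometry}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\divg}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\mL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Compactness and volume growth from boundary curvature]{Compactness and Volume Growth from Symmetric Functions of the Boundary Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a complete Riemannian $n$-manifold with nonnegative Ricci curvature and convex boundary. We prove that $M$ is compact if the Gauss--Kronecker curvature of the boundary is at least $1$, and that its volume and boundary area are then bounded by a dimensional constant. This removes uniform convexity from the conjecture of M. Li proved by Yan--Zhu. More generally, if the $j$-th elementary symmetric function of the principal curvatures is at least $1$, then every ball of radius $R$ has volume and boundary area at most $C(n)R^{n-1-j}$. The exponent is optimal for every $j$, and the case $j=1$ is the boundary form of Gromov's volume growth conjecture. The proof averages a divergence inequality for the distance function over its pole.
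\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and statements}
The curvature of a convex hypersurface in $\R^n$ limits its size. If $K$ is the Gauss--Kronecker curvature, the Gauss map gives $\int K\le|\mathbb S^{n-1}|$, so $K\ge1$ forces compactness. More generally, the $j$-th elementary symmetric function of the principal curvatures has integral at most $C(n)R^{n-1-j}$ over a ball of radius $R$. A positive lower bound for this function therefore removes $j$ directions of growth. We show that these bounds on the size persist when the convex body is replaced by a manifold with nonnegative Ricci curvature.

The first result in this direction was conjectured by M. Li \cite[Conjecture 1.3]{Li} and proved by Yan--Zhu \cite{YZ}. It says that a complete manifold with $\Ric\ge0$ is compact if all principal curvatures of its boundary are at least $1$. The case of nonnegative sectional curvature is due to Ge--Li \cite{GL}. Fujitani \cite{Fuj} gave a second proof of the Yan--Zhu theorem, which yields a Neumann spectral gap and a diameter bound. Under the same hypotheses, Wang \cite{Wang} conjectured that the boundary area is at most $|\mathbb S^{n-1}|$, and he proved this for $n=3$.

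All manifolds below are connected and complete as metric spaces, have dimension $n\ge2$, and have smooth nonempty boundary $\Sigma=\partial M$. We write $\nu$ for the outward unit normal and $h(X,Y)=\langle\nabla_X\nu,Y\rangle$ for the second fundamental form. For $1\le j\le n-1$, let
\[
S_j=\sum_{i_1<\dots<i_j}\kappa_{i_1}\cdots\kappa_{i_j}
\]
be the $j$-th elementary symmetric function of the eigenvalues of $h$. Thus $H=S_1$ is the mean curvature and $K=S_{n-1}$ is the Gauss--Kronecker curvature. The symbol $|\cdot|$ denotes volume or area. Unless stated otherwise, $C$ is a constant depending only on $n$.

Our first theorem needs no positive lower bound on the smallest principal curvature.

\begin{theorem}\label{thm:compact}
Let $(M^n,g)$ satisfy
\[
\Ric\ge0,\qquad h\ge0,\qquad K\ge1 .
\]
Then $M$ is compact, $\pi_1(M)$ is finite, and $|M|+|\Sigma|\le C(n)$.
\end{theorem}

\begin{remark}
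For $n\ge4$, these hypotheses give neither a diameter bound nor a spectral gap. Indeed, the ellipsoid with semi-axes $L,\varepsilon,\dots,\varepsilon$, where $L\ge\varepsilon$, has $K\ge L^{-2}\varepsilon^{3-n}$, and we may take $\varepsilon=L^{-2/(n-3)}$ with $L$ arbitrarily large. The proofs in \cite{YZ,Fuj} use the bound $h(\nabla u,\nabla u)\ge|\nabla u|^2$ in the Bochner formula, and this bound is no longer available.
\end{remark}

Theorem~\ref{thm:compact} comes from the case $j=n-1$ of our main result.

\begin{theorem}\label{thm:main}
Let $1\le j\le n-1$, and let $(M^n,g)$ satisfy
\[
\Ric\ge0,\qquad h\ge0,\qquad S_j\ge1 .
\]
Then for all $x\in M$ and $R>0$,
\[
|B_R(x)|+|\Sigma\cap B_R(x)|\le C(n)\,R^{\,n-1-j}.
\]
\end{theorem}

The product $\R^{n-1-j}\times\mathbb B^{j+1}$ shows that the exponent is optimal for each $j$. The theorem applies, for instance, whenever at least $j$ principal curvatures of a convex boundary are $\ge1$ at each point.

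For $j=1$ it says that a convex boundary with $H\ge1$ forces volume growth of order at most $R^{n-2}$. Gromov \cite{Gro} asked whether the same growth holds under $\Ric\ge0$ and scalar curvature at least $1$. This question and its versions for intermediate curvature were recently settled; see Ge \cite{Ge}, Kong--Zhu \cite{KZ}, Antonelli \cite{Ant} and Koirala \cite{Koi}. Those theorems do not apply directly to the double of $M$, whose positive curvature may be concentrated on $\Sigma$. We also do not follow the Euclidean route through a bound on the total curvature. The interior analogue of such a bound is false under $\Ric\ge0$, by Hao--Zhu \cite{HZ} and Xu \cite{Xu}.

Applying Theorem~\ref{thm:main} to the universal cover restricts the topology.

\begin{corollary}\label{cor:topology}
Under the hypotheses of Theorem~\ref{thm:main}, put $k=n-1-j$. Every finitely generated subgroup of $\pi_1(M)$ has polynomial growth of degree at most $k$, and $b_1(M)\le k$. If $M$ is noncompact, both statements hold with $k-1$ in place of $k$.
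\end{corollary}

These bounds are attained by $\mathbb T^k\times\mathbb B^{j+1}$ and $\R\times\mathbb T^{k-1}\times\mathbb B^{j+1}$.

The source of these results is a scale-invariant inequality, which assumes no positive lower bound on the curvature.

\begin{theorem}\label{thm:affine}
Let $(M^n,g)$ satisfy $\Ric\ge0$ and $h\ge0$, and let $1\le j\le n-1$. For all $x\in M$ and $R>0$,
\begin{equation}\label{eq:affine}
|\Sigma\cap B_R(x)|^{2+\frac j2}\le C(n)\,R^{\,n-1-j}\,|B_R(x)|^{\frac j2}\int_{\Sigma\cap B_{3R}(x)}S_j^{-1/2}\di\sigma .
\end{equation}
In particular, if $M$ is compact, then
\begin{equation}\label{eq:affine-compact}
|\Sigma|^{n+1}\min_\Sigma K\le C(n)\,|M|^{n-1}.
\end{equation}
\end{theorem}

For convex bodies in $\R^n$, \eqref{eq:affine-compact} follows from the classical affine isoperimetric inequality, which bounds $\big(\int_\Sigma K^{1/(n+1)}\big)^{n+1}$ by a multiple of $|M|^{n-1}$.

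In dimension three, compactness lets us adapt Wang's argument and obtain the sharp constant.

\begin{theorem}\label{thm:three}
Let $(M^3,g)$ satisfy $\Ric\ge0$, $h\ge0$ and $K\ge1$. Then $M$ is diffeomorphic to the closed ball, and
\[
2|\Sigma|\le\int_\Sigma H\di\sigma\le8\pi .
\]
Moreover, $|\Sigma|=4\pi$ if and only if $M$ is isometric to the Euclidean unit ball.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:compact} gives Wang's area bound up to a dimensional factor, under a weaker hypothesis. It falls short of his sharp conjecture for $n\ge4$, which we do not prove. We also do not know whether the full affine isoperimetric inequality holds, up to a constant, under $\Ric\ge0$.
\end{remark}

\subsection{Strategy and proof outline}
We work with the whole family of distance functions, and we exchange the roles of the pole and the boundary point.

Let $p$ be an interior point and let $q\in\Sigma$. Join them by a minimizing geodesic parametrized on $[0,1]$, and split its final velocity as
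\[
\xi=Y+z\nu,\qquad Y\in T_q\Sigma .
\]
First fix $p$ and vary $q$. Along the boundary, the Laplacian comparison theorem becomes
\[
\divg_\Sigma\Big(\frac Yz\Big)+H+\frac{h(Y,Y)}{z^2}\le\frac{n-1}{z}.
\]
An inequality of this kind, for the distance from a closed surface in a $3$-manifold with $h\ge1$, was used by Xia--Zheng \cite{XZ}. They also cross the singular set by semiconcavity, as we do. For our purposes, the important feature is that the full quadratic form $h(Y,Y)$ appears. After integration, the inequality says that on average
\[
h(Y,Y)\lesssim z .
\]
Volume comparison adds that the average of $z$ is at most a multiple of $\ell$, the ratio of volume to boundary area.

Next fix $q$ and vary $p$. Since $\Ric\ge0$, the map $p\mapsto\xi$ does not decrease volume. By the previous step, its image lies essentially in the paraboloidal region
\[
\{\,h(Y,Y)\lesssim z\lesssim\ell,\ |Y|\lesssim R\,\}\subset T_qM .
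\]
This region has Lebesgue measure at most $CR^{n-1-j}\ell^{1+j/2}S_j^{-1/2}$, which is the content of \eqref{eq:affine}. Only a product of principal curvatures enters this estimate. The ratios between them, and the way their directions turn along $\Sigma$, play no role.

Section~\ref{sec:fixed} proves the two estimates for a fixed pole. Section~\ref{sec:average} averages over the pole and proves Theorem~\ref{thm:affine}. The remaining results are deduced in Section~\ref{sec:global}. Appendix~\ref{app:semiconcave} contains the integration by parts across the cut locus.

\section{Estimates for a fixed pole}\label{sec:fixed}

In Sections~\ref{sec:fixed} and~\ref{sec:average} we assume only that $\Ric\ge0$ and $h\ge0$. We put $m=n-1$ and write $\mathring M$ for the interior of $M$. The aim of this section is the following.

\begin{proposition}\label{prop:fixed}
Let $p\in\mathring M$. For almost every $q\in\Sigma$ there is exactly one minimizing geodesic $\gamma:[0,1]\to M$ from $p$ to $q$. Write $\gamma'(1)=Y+z\nu$ with $Y\in T_q\Sigma$. Then $z$ has a positive lower bound on each compact subset of $\Sigma$, and for every $R>0$,
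\begin{align}
\int_{\Sigma\cap B_R(p)}\Big(H+\frac{h(Y,Y)}{z^2}\Big)\di\sigma&\le m\int_{\Sigma\cap B_R(p)}\frac{\di\sigma}{z},\label{eq:divergence}\\
\int_{\Sigma\cap B_R(p)}z\di\sigma&\le n\,|B_R(p)|.\label{eq:flux}
\end{align}
\end{proposition}

\subsection{Minimizing geodesics}
Since $M$ is a complete and locally compact length space, closed balls are compact and minimizing paths exist. We regard $M$ as a closed domain in a Riemannian manifold $\widehat M$ without boundary. No curvature condition is imposed outside $M$.

\begin{lemma}\label{lem:transversal}
Let $p\in\mathring M$. A minimizing path from $p$ is a geodesic, and it can meet $\Sigma$ only at its endpoint and only transversally. The angle of intersection has a positive lower bound when the endpoint ranges over a compact subset of $\Sigma$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a unit speed minimizing path from $p$ which first meets $\Sigma$ at time $t_0$. It is a geodesic on $[0,t_0]$. Let $\delta$ be the distance to $\Sigma$, which is smooth near $\gamma(t_0)$. Since $h\ge0$, we have $\nabla^2\delta\le0$ at points of $\Sigma$. Hence $\nabla^2\delta\le c\,\delta\,g$ near $\gamma(t_0)$ for some $c>0$.

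The function $f=\delta\circ\gamma$ is positive just before $t_0$ and satisfies $f''\le cf$ there. If $f'(t_0)=0$, then
\[
f(t)=\int_t^{t_0}(s-t)f''(s)\di s\le c\,(t_0-t)^2\max_{[t,t_0]}f .
\]
This forces $f=0$ just before $t_0$, a contradiction. So $\gamma$ meets $\Sigma$ transversally.

Suppose that $\gamma$ continues past $t_0$. Blowing up at $\gamma(t_0)$, we obtain a minimizing line in a Euclidean half-space which meets the boundary transversally. This is impossible.

Finally, a sequence of minimizing geodesics from $p$ to a compact subset of $\Sigma$ subconverges in $C^1$ to another such geodesic. This gives the uniform bound on the angle.
\end{proof}

By Lemma~\ref{lem:transversal}, the usual polar coordinate proof of the Bishop--Gromov theorem applies at interior centers. The conclusion extends to all centers by approximation. Thus, for every $x\in M$,
\begin{equation}\label{eq:BG}
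R\longmapsto R^{-n}|B_R(x)|\quad\text{is nonincreasing and at most }|\mathbb B^n| .
\end{equation}

Now fix $p\in\mathring M$ and set
\[
r=d(p,\cdot),\qquad v=\tfrac12r^2\big|_\Sigma .
\]
The next lemma is Calabi's barrier construction at a boundary point.

\begin{lemma}\label{lem:barrier}
Let $\gamma$ be a unit speed minimizing geodesic from $p$ to $q\in\Sigma$, and let $0<\varepsilon<r(q)$. There is a smooth function $r_\varepsilon$ on a neighborhood of $q$ in $\widehat M$ such that $r_\varepsilon\ge r$ on $M$ near $q$, and
\[
|\nabla r_\varepsilon|\equiv1,\qquad r_\varepsilon(q)=r(q),\qquad \nabla r_\varepsilon(q)=\gamma'(r(q)),\qquad \Delta r_\varepsilon(q)\le\frac m{r(q)-\varepsilon}.
\]
Moreover, $v$ is locally semiconcave on $\Sigma$.
\end{lemma}

\begin{proof}
By transversality, small variations of $\gamma$ with fixed endpoints stay in $M$. Hence the index form of $\gamma$ is nonnegative, and $\gamma(\varepsilon)$ has no conjugate point along $\gamma|_{(\varepsilon,r(q)]}$.

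Using the corresponding local inverse of the exponential map, put
\[
r_\varepsilon=\varepsilon+\big|\exp_{\gamma(\varepsilon)}^{-1}(\cdot)\big|
\]
near $q$. Transversality also shows that the geodesics close to $\gamma|_{[\varepsilon,r(q)]}$ which end in $M$ lie entirely in $M$. Therefore $r_\varepsilon\ge r$ on $M$ near $q$. The bound on $\Delta r_\varepsilon(q)$ is the Riccati comparison along $\gamma$, where $\Ric\ge0$. The other properties follow from the Gauss lemma.

Now let $q$ range over a compact subset of $\Sigma$. Take $\varepsilon=r(q)-\eta$, where $\eta>0$ is fixed and smaller than the injectivity radius of $\widehat M$ near this set. Then the functions $\frac12r_\varepsilon^2|_\Sigma$ touch $v$ from above at $q$, and their gradients and Hessians at $q$ are uniformly bounded. Hence $v$ is locally semiconcave.
\end{proof}

Suppose that $v$ is differentiable at $q$. By Lemma~\ref{lem:barrier}, the final velocity of any minimizing geodesic $[0,1]\to M$ from $p$ to $q$ has tangential part $\nabla^\Sigma v$. It also has length $r(q)$ and positive normal part. The geodesic is therefore unique, and
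\begin{equation}\label{eq:Yz}
Y=\nabla^\Sigma v,\qquad z=\sqrt{2v-|Y|^2}.
\end{equation}
Together with Lemma~\ref{lem:transversal}, this proves the first two assertions of Proposition~\ref{prop:fixed}.

\subsection{The divergence inequality}
We begin with the computation for smooth functions.

\begin{lemma}\label{lem:identity}
Let $w$ be smooth near a point of $\Sigma$, with $|\nabla w|^2=2w$. Along $\Sigma$, write $\nabla w=Y+z\nu$, and assume that $z>0$. Then
\[
\divg_\Sigma\Big(\frac Yz\Big)+H+\frac{h(Y,Y)}{z^2}=\frac{\Delta w-1}{z}.
\]
\end{lemma}

\begin{proof}
Differentiating $|\nabla w|^2=2w$ in the direction $\nu$ gives
\[
\nabla^2w(Y,\nu)+z\,\nabla^2w(\nu,\nu)=z .
\]
Differentiating $z=\langle\nabla w,\nu\rangle$ in the direction $Y$ gives
\[
Y(z)=\nabla^2w(Y,\nu)+h(Y,Y).
\]
Hence
\[
\nabla^2w(\nu,\nu)=1-\frac{Y(z)-h(Y,Y)}{z}.
\]
Substituting this into $\Delta w=\divg_\Sigma Y+Hz+\nabla^2w(\nu,\nu)$, we obtain
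\[
\frac{\Delta w-1}{z}=\frac{\divg_\Sigma Y}{z}-\frac{Y(z)}{z^2}+H+\frac{h(Y,Y)}{z^2}.
\]
The first two terms on the right add up to $\divg_\Sigma(Y/z)$.
\end{proof}

For a function $u$ on $\Sigma$ with $\zeta^2:=2u-|\nabla u|^2>0$, define
\begin{equation}\label{eq:L}
\mL u=\frac{\Delta u}{\zeta}+\frac{\nabla^2u(\nabla u,\nabla u)-|\nabla u|^2}{\zeta^3},
\end{equation}
where $\zeta>0$ and all derivatives are intrinsic to $\Sigma$. If $u$ is smooth, then $\mL u=\divg_\Sigma(\nabla u/\zeta)$. The expression \eqref{eq:L} is nondecreasing in $\nabla^2u$.

\begin{proof}[Proof of \eqref{eq:divergence}]
By Alexandrov's theorem, $v$ has a second order Taylor expansion at almost every $q\in\Sigma$. At such a point, $w=\frac12r_\varepsilon^2$ touches $v$ from above, so $\mL v(q)\le\mL(w|_\Sigma)(q)$. We also have
\[
|\nabla w|^2=2w,\qquad \Delta w(q)-1=r(q)\,\Delta r_\varepsilon(q)\le\frac{m\,r(q)}{r(q)-\varepsilon}.
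\]
Apply Lemma~\ref{lem:identity} and let $\varepsilon\to0$. This gives
\begin{equation}\label{eq:pointwise}
\mL v\le\frac mz-H-\frac{h(Y,Y)}{z^2}\qquad\text{almost everywhere on }\Sigma .
\end{equation}

For $\tau>0$, put
\[
\phi=\min\Big\{1,\ \frac{(R^2/2-v)_+}{\tau}\Big\}.
\]
This is a compactly supported Lipschitz function on $\Sigma$. It is a nonincreasing function of $v$, so $\langle\nabla\phi,Y\rangle\le0$ almost everywhere. Lemma~\ref{lem:parts} and \eqref{eq:pointwise} now give
\[
0\le-\int_\Sigma\frac{\langle\nabla\phi,Y\rangle}{z}\di\sigma
\le\int_\Sigma\phi\,\Big(\frac mz-H-\frac{h(Y,Y)}{z^2}\Big)\di\sigma .
\]
The expression in parentheses is bounded on $\Sigma\cap B_R(p)$. Letting $\tau\to0$ proves \eqref{eq:divergence}.
\end{proof}

\subsection{The flux inequality}

\begin{proof}[Proof of \eqref{eq:flux}]
For a unit vector $\theta\in T_pM$, let $\gamma_\theta(t)=\exp_p(t\theta)$, and let $J(t,\theta)\di t\di\theta$ be the volume element in polar coordinates. Let $U$ be the set of $\theta$ such that $\gamma_\theta$ reaches $\Sigma$ at a time $L(\theta)<R$ and is minimizing up to that time.

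By transversality, the first hitting map $\theta\mapsto\gamma_\theta(L(\theta))$ is smooth on a neighborhood of $U$. Its Jacobian is
\[
\frac{J(L,\theta)}{\langle\gamma_\theta'(L),\nu\rangle},
\]
and it maps $U$ onto $\Sigma\cap B_R(p)$. Since $z=L\,\langle\gamma_\theta'(L),\nu\rangle$, the area formula gives
\[
\int_{\Sigma\cap B_R(p)}z\di\sigma\le\int_UL\,J(L,\theta)\di\theta .
\]
As $\Ric\ge0$, the function $t^{-m}J(t,\theta)$ is nonincreasing on $(0,L]$. Hence
\[
L\,J(L,\theta)\le n\int_0^LJ(t,\theta)\di t .
\]
The open segments $\gamma_\theta((0,L))$, $\theta\in U$, are pairwise disjoint and lie in $B_R(p)$. Integrating over $U$ proves \eqref{eq:flux}.
\end{proof}

\section{Averaging over the pole}\label{sec:average}

We now integrate Proposition~\ref{prop:fixed} with respect to $p$. Fix $x\in M$, $R>0$ and $1\le j\le m$, and write
\[
k=m-j,\qquad V=|B_R(x)|,\qquad A=|\Sigma\cap B_R(x)|,\qquad C_1=3^nn .
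\]

\begin{proposition}\label{prop:average}
For every $\ell>0$,
\begin{equation}\label{eq:average}
\frac{AV}{\ell}\le C_1\frac{V^2}{\ell^2}+C\,R^k\,\ell^{j/2}\int_{\Sigma\cap B_{3R}(x)}S_j^{-1/2}\di\sigma .
\end{equation}
In addition,
\begin{equation}\label{eq:crude}
A\le C\,R^m .
\end{equation}
\end{proposition}

The proof rests on two estimates in the tangent space at a boundary point.

\subsection{Estimates in the tangent space}
Let $\mathcal R\subset\mathring M\times\Sigma$ be the set of pairs joined by a unique minimizing geodesic $\gamma:[0,1]\to M$. This is a Borel set. The final velocity
\[
\xi(p,q)=\gamma'(1)=Y+z\nu
\]
is continuous on $\mathcal R$ and has length $d(p,q)$. By Proposition~\ref{prop:fixed} and Fubini's theorem, $\mathcal R$ has full measure. We therefore restrict all integrals to $\mathcal R$ without further comment.

\begin{lemma}\label{lem:jacobian}
For $q\in\Sigma$ and every Borel function $\psi\ge0$ on the half-space $\{z>0\}\subset T_qM$,
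\[
\int_M\psi(\xi(p,q))\di V(p)\le\int_{\{z>0\}}\psi(\xi)\di\xi .
\]
\end{lemma}

\begin{proof}
For $\xi=\xi(p,q)$ we have $p=\exp_q(-\xi)$. The corresponding geodesic lies in $M$ and has no conjugate point of $q$ in its interior. Since $\Ric\ge0$, the Jacobian of $\exp_q$ at $-\xi$ is at most $1$. The claim follows from the area formula.
\end{proof}

For $\ell>0$, define a function on the half-space $\{z>0\}\subset T_qM$ by
\[
F(Y,z)=\frac{h(Y,Y)}{z^2}-\frac mz+\frac z{\ell^2}.
\]
Proposition~\ref{prop:fixed} bounds its integral with respect to $q$. The next lemma shows that $F$ can be smaller than $1/\ell$ only on a thin set of vectors.

\begin{lemma}\label{lem:paraboloid}
If $S_j(q)>0$, then
\[
\int_{\{z>0,\ |Y|\le2R\}}\Big(\frac1\ell-F\Big)_+\di Y\di z\le C\,R^k\,\ell^{j/2}\,S_j(q)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Suppose that $F<1/\ell$ at $(Y,z)$. Since $h\ge0$, the number $t=z/\ell$ satisfies $t<1+m/t$, and therefore $t\le n$. It follows that $1/\ell\le n/z$, so
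\[
0<\frac1\ell-F\le\frac{2n}{z}-\frac{h(Y,Y)}{z^2}.
\]
Thus the integrand is at most $2n/z$, and it vanishes unless
\[
z\le n\ell\qquad\text{and}\qquad h(Y,Y)\le2nz .
\]

Choose an orthonormal basis of $T_q\Sigma$ which diagonalizes $h$, with $\kappa_1\ge\dots\ge\kappa_m\ge0$. The product $\kappa_1\cdots\kappa_j$ is the largest term of $S_j$, so
\[
\kappa_1\cdots\kappa_j\ge\binom mj^{-1}S_j(q).
\]
For fixed $z$, the integrand is supported in the box
\[
|Y_i|\le\sqrt{2nz/\kappa_i}\quad(i\le j),\qquad |Y_i|\le2R\quad(i>j).
\]
This box has measure at most $CR^kz^{j/2}S_j(q)^{-1/2}$. Hence the integral is at most
\[
C\,R^k\,S_j(q)^{-1/2}\int_0^{n\ell}z^{\frac j2-1}\di z .
\]
The last integral equals $\frac2j(n\ell)^{j/2}$, since $j\ge1$.
\end{proof}

\subsection{The two-point integral}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
Consider the set of pairs
\[
D=\{(p,q)\in B_R(x)\times\Sigma:\ d(p,q)<2R\}.
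\]
It satisfies
\begin{equation}\label{eq:D}
B_R(x)\times\big(\Sigma\cap B_R(x)\big)\subset D\subset B_R(x)\times\big(\Sigma\cap B_{3R}(x)\big).
\end{equation}
For $p\in B_R(x)$, \eqref{eq:BG} gives $|B_{2R}(p)|\le|B_{3R}(x)|\le3^nV$. Applying \eqref{eq:flux} with radius $2R$, we get
\begin{equation}\label{eq:flux2}
\int_{\Sigma\cap B_{2R}(p)}z\di\sigma\le C_1V .
\end{equation}
Since $H\ge0$, combining this with \eqref{eq:divergence} gives
\[
\int_{\Sigma\cap B_{2R}(p)}F\di\sigma\le\frac{C_1V}{\ell^2}.
\]

To prove \eqref{eq:average}, we may assume that its right side is finite. Integrate the pointwise inequality
\[
\frac1\ell\le F+\Big(\frac1\ell-F\Big)_+
\]
over $D$, first in $q$ and then in $p$. By the first inclusion in \eqref{eq:D},
\[
\frac{AV}{\ell}\le C_1\frac{V^2}{\ell^2}+\iint_D\Big(\frac1\ell-F\Big)_+\di\sigma(q)\di V(p).
\]
The last integrand is nonnegative, so we may integrate it in $p$ first. On $D$ we have $|Y|<2R$. By Lemmas~\ref{lem:jacobian} and~\ref{lem:paraboloid}, the integral in $p$ is at most $CR^k\ell^{j/2}S_j(q)^{-1/2}$ for almost every $q$. The second inclusion in \eqref{eq:D} now gives \eqref{eq:average}.

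To prove \eqref{eq:crude}, put $\tau=V/(2(4R)^m)$ and let $q\in\Sigma\cap B_R(x)$. By Lemma~\ref{lem:jacobian}, the points $p\in B_R(x)$ with $z(p,q)\le\tau$ have total volume at most $(4R)^m\tau=V/2$. Hence, for almost every such $q$,
\[
\int_{B_R(x)}z(p,q)\di V(p)\ge\frac{\tau V}{2}=\frac{V^2}{4(4R)^m}.
\]
Integrating in $q$ and using \eqref{eq:flux2}, we obtain $A\le4C_1(4R)^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
We may assume that $A>0$. Take $\ell=2C_1V/A$ in \eqref{eq:average}. The left side is then $A^2/(2C_1)$, and the first term on the right is $A^2/(4C_1)$. Therefore
\[
\frac{A^2}{4C_1}\le C\,R^k\Big(\frac{2C_1V}{A}\Big)^{j/2}\int_{\Sigma\cap B_{3R}(x)}S_j^{-1/2}\di\sigma ,
\]
which is \eqref{eq:affine}.

If $M$ is compact and $\min K>0$, take $j=m$ and $R$ larger than the diameter. This gives
\[
|\Sigma|^{1+\frac m2}\le C\,|M|^{\frac m2}\,(\min K)^{-1/2}.
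\]
Squaring yields \eqref{eq:affine-compact}.
\end{proof}

\section{Growth, compactness and rigidity}\label{sec:global}

\subsection{Volume growth}
The two sides of \eqref{eq:affine} involve different balls. We remove this discrepancy by taking the supremum over all centers.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $h\ge0$, we have $H^j\ge S_j\ge1$, and so $H\ge1$. By the inradius estimate of Kasue \cite{Kas} and Li \cite[Theorem 1.1]{Li}, the conditions $\Ric\ge0$ and $H\ge1$ imply that every point of $M$ is within distance $m$ of $\Sigma$. By the Heintze--Karcher comparison \cite{HK}, the normal exponential map has Jacobian at most $1$ along the geodesics which realize the distance to $\Sigma$. Consequently,
\begin{equation}\label{eq:volume-area}
|B_R(x)|\le m\,|\Sigma\cap B_{R+m}(x)| .
\end{equation}

If $R\le m$, the theorem follows from \eqref{eq:BG} and \eqref{eq:crude}. So let $R\ge m$, and set
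\[
\mathcal A=\sup_{y\in M}|\Sigma\cap B_R(y)| .
\]
This number is positive, and it is finite by \eqref{eq:crude}. By \eqref{eq:BG}, every ball of radius $3R$ can be covered by $N=N(n)$ balls of radius $R$. Together with \eqref{eq:volume-area}, this shows that for every $x\in M$,
\begin{equation}\label{eq:cover}
|\Sigma\cap B_{3R}(x)|\le N\mathcal A,\qquad |B_R(x)|\le mN\mathcal A .
\end{equation}
Insert these bounds and $S_j\ge1$ into \eqref{eq:affine}. We obtain
\[
|\Sigma\cap B_R(x)|^{2+\frac j2}\le C\,R^{\,n-1-j}\,\mathcal A^{1+\frac j2}.
\]
Taking the supremum over $x$ gives $\mathcal A\le CR^{\,n-1-j}$. The volume bound then follows from \eqref{eq:cover}.
\end{proof}

\subsection{Compactness and the fundamental group}
We need the Calabi--Yau lower bound for the volume, whose proof uses only \eqref{eq:BG}. Suppose that $M$ is noncompact, and fix $o\in M$. For $R>1$, choose $y$ with $d(o,y)=R$. The ball $B_1(o)$ lies in $B_{R+1}(y)\setminus B_{R-1}(y)$, so
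\begin{equation}\label{eq:CY}
|B_1(o)|\le\Big(1-\Big(\frac{R-1}{R+1}\Big)^n\Big)|B_{R+1}(y)|\le\frac{2n}{R+1}\,|B_{2R+1}(o)| .
\end{equation}
Thus a noncompact $M$ has at least linear volume growth.

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Take $j=n-1$ in Theorem~\ref{thm:main} and let $R\to\infty$. This gives $|M|+|\Sigma|\le C(n)$, so $M$ is compact by \eqref{eq:CY}. The same argument shows that the universal cover is compact. Hence $\pi_1(M)$ is finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:topology}]
We use the counting argument of Milnor \cite{Mil} and Anderson \cite{And}. Let $\tilde x$ be a lift of $x\in M$ to the universal cover, and put
\[
\Gamma(R)=\{\alpha\in\pi_1(M):\ d(\alpha\tilde x,\tilde x)\le R\}.
\]
Each $y\in B_R(x)$ has a lift $\tilde y\in B_R(\tilde x)$. The points $\alpha\tilde y$, $\alpha\in\Gamma(R)$, are distinct and lie in $B_{2R}(\tilde x)$. Applying Theorem~\ref{thm:main} to the universal cover, we get
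\[
\#\Gamma(R)\cdot|B_R(x)|\le|B_{2R}(\tilde x)|\le CR^k .
\]
Therefore $\#\Gamma(R)=O(R^k)$ as $R\to\infty$. If $M$ is noncompact, \eqref{eq:CY} improves this to $O(R^{k-1})$.

In a finitely generated subgroup, the words of length at most $s$ lie in $\Gamma(cs)$ for some $c$ independent of $s$. This proves the assertion on growth. Finally, $b$ elements which are independent in $H_1(M;\mathbb Q)$ generate a subgroup that maps onto $\mathbb Z^b$. Such a subgroup has growth of degree at least $b$, which gives the bound on $b_1(M)$.
\end{proof}

\subsection{Dimension three}
Wang \cite{Wang} proved the case $h\ge1$ of the area bound by combining Reilly's formula with Hersch's method. We follow his argument, but we use the conformal structure of $h$ in place of that of the induced metric.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Theorem~\ref{thm:compact}, $M$ is compact. Also $h>0$, since $h\ge0$ and $K\ge1$. A compact $3$-manifold with $\Ric\ge0$ and strictly convex boundary is diffeomorphic to the closed ball, by Fraser--Li \cite[Theorem 2.11]{FL}. Thus $h$ is a Riemannian metric on $\Sigma\cong\mathbb S^2$, with area element $\di A_h=\sqrt K\di\sigma$.

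Let $f\in C^\infty(\Sigma)$ satisfy $\int_\Sigma f\di\sigma=0$, and let $u$ be harmonic in $M$ with $\partial_\nu u=f$. Reilly's formula \cite{Rei} and $\Ric\ge0$ give
\[
\int_\Sigma\Big(Hf^2-2\langle\nabla^\Sigma f,\nabla^\Sigma u\rangle+h(\nabla^\Sigma u,\nabla^\Sigma u)\Big)\di\sigma\le0 .
\]
Completing the square and using $K\ge1$, we obtain
\begin{equation}\label{eq:colesanti}
\int_\Sigma Hf^2\di\sigma\le\int_\Sigma|df|_h^2\di\sigma\le\int_\Sigma|df|_h^2\di A_h .
\end{equation}
The first inequality here is the Riemannian form of Colesanti's inequality, due to Kolesnikov--Milman \cite{KM}.

By uniformization and Hersch's balancing lemma \cite{Her}, there is a conformal diffeomorphism $\Phi:(\Sigma,h)\to\mathbb S^2\subset\R^3$ with $\int_\Sigma\Phi\di\sigma=0$. Its Dirichlet energy with respect to $h$ is $8\pi$. Summing \eqref{eq:colesanti} over the three components of $\Phi$ gives
\[
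\int_\Sigma H\di\sigma\le8\pi .
\]
Since $H\ge2\sqrt K\ge2$, the stated inequalities follow.

If $|\Sigma|=4\pi$, then $H=2$ and $K=1$ everywhere, so both principal curvatures equal $1$. By \cite[Theorem 7]{Wang}, a compact $3$-manifold with $\Ric\ge0$, $h\ge1$ and boundary area $4\pi$ is isometric to the unit ball. The converse is clear.
\end{proof}

\appendix
\section{Integration by parts for semiconcave functions}\label{app:semiconcave}

The following lemma was used in the proof of \eqref{eq:divergence}. It says that the cut locus contributes to the divergence with a favorable sign.

\begin{lemma}\label{lem:parts}
Let $v$ be a locally semiconcave function on a Riemannian manifold $\Sigma$ without boundary. Suppose that $z^2=2v-|\nabla v|^2$ has a positive essential lower bound on each compact set, and take $z>0$. Define $\mL v$ almost everywhere by \eqref{eq:L}, using the Alexandrov Hessian. Then every compactly supported Lipschitz function $\phi\ge0$ satisfies
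\[
-\int_\Sigma\frac{\langle\nabla\phi,\nabla v\rangle}{z}\di\sigma\le\int_\Sigma\phi\,\mL v\di\sigma .
\]
\end{lemma}

\begin{proof}
By a partition of unity, we may assume that $\phi$ is supported in a coordinate ball on which $z\ge z_0>0$. Let $v_\varepsilon$ be the standard mollification of $v$ in these coordinates.

Near the support of $\phi$, the functions $v_\varepsilon$ converge uniformly to $v$. Their gradients are uniformly bounded, and their Hessians are uniformly bounded above. Their first and second derivatives converge almost everywhere to the gradient and the Alexandrov Hessian of $v$; see \cite[Chapter 6]{EG}. By Jensen's inequality and the continuity of the metric,
\[
z_\varepsilon^2:=2v_\varepsilon-|\nabla v_\varepsilon|^2\ge z_0^2/2
\]
for small $\varepsilon$.

The coefficients of the Hessian in \eqref{eq:L} form a bounded positive definite matrix. It follows that $\mL v_\varepsilon$ is bounded above uniformly in $\varepsilon$, and it converges to $\mL v$ almost everywhere. Since $v_\varepsilon$ is smooth,
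\[
-\int_\Sigma\frac{\langle\nabla\phi,\nabla v_\varepsilon\rangle}{z_\varepsilon}\di\sigma=\int_\Sigma\phi\,\mL v_\varepsilon\di\sigma .
\]
Let $\varepsilon\to0$, using dominated convergence on the left and Fatou's lemma on the right.
\end{proof}

\end{document}
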